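\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\drad}{\mathsf{drad}}
\newcommand{\prad}{\mathsf{prad}}
\newcommand{\OPT}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}

\title{A Short Proof for the Price of Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hierarchical clustering describes a data set by a chain of nested partitions, one for each number of clusters. The \emph{price of hierarchy} is the worst-case factor that the best such chain loses against clusterings that are optimized separately. Arutyunova and R\"oglin proved that it equals $3+2\sqrt2$ for the diameter and the radius, and that it is at least $4$ for the discrete radius.

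We give a short, self-contained proof of these results. For the lower bounds we keep their recursive point set but give it an explicit metric. In place of their analysis of the merge history and of the resulting number sequences, we follow a single ratio: the radius of a cluster divided by the largest scale it spans. If a hierarchy beats the claimed bound, then this ratio grows geometrically, although it has to stay bounded.
\end{abstract}

\section{Introduction}

Clustering a data set usually starts with a decision about the number of clusters, and the data often gives little guidance for it. Hierarchical clustering postpones the decision. It provides a clustering with at most $m$ clusters for every $m$, and the coarser ones arise from the finer ones by merging. We call such a hierarchy an $\alpha$-approximation if each of its clusterings is within a factor $\alpha$ of the optimum for the respective $m$.

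A merge that is good for one value of $m$ can be harmful for another, so some loss is unavoidable regardless of running time. The best factor that can be guaranteed on all instances is the \emph{price of hierarchy}. This paper is about the bounds of Arutyunova and R\"oglin~\cite{AR} on this quantity for the diameter, the radius and the discrete radius, and in particular about their lower bounds, which are the difficult part.

\subparagraph*{Related work.}
Dasgupta and Long~\cite{DL} and Charikar et al.~\cite{CCFM} compute $8$-approximations for these objectives in polynomial time. Lin et al.~\cite{LNRW} develop a general method that nests solutions of geometrically growing cost. Gro{\ss}wendt~\cite{G} uses it to obtain an upper bound of $4$ for the discrete radius. The upper bound $3+2\sqrt2$ is due to Arutyunova and R\"oglin~\cite{AR} and, for the radius, independently to Bock~\cite{B}.

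Lower bounds of $2$ were shown by Das and Kenyon-Mathieu~\cite{DK} for the diameter and by Gro{\ss}wendt~\cite{G} for the radius objectives. The only proof of the lower bounds $3+2\sqrt2$ and $4$ that we are aware of is the one in~\cite{AR}. It first analyzes shortest paths in a weighted hypergraph. It then follows so-called bad clusters through the hierarchy, each equipped with a kernel and an anchor set. The anchor sets lead to an extremal problem on number sequences, which is solved by a compactness argument and a linear recurrence with complex roots. Related questions have recently been studied by Nikoleit et al.~\cite{NANR} for hierarchical $k$-median and by Kozma~\cite{K} for incremental $k$-center.

\subparagraph*{Our results.}
We reprove both theorems of~\cite{AR} in full: the upper bound $3+2\sqrt2$ for diameter and radius (Theorem~\ref{thm:upper}), and the lower bounds $3+2\sqrt2$ for diameter and radius and $4$ for the discrete radius (Theorem~\ref{thm:lower}). Three changes simplify the lower bound.
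\begin{enumerate}
\item The metric is given by a recursive formula, from which the one geometric property we need can be read off. There are no shortest paths to analyze.
\item We restrict the whole hierarchy to one subset of the points. Afterwards a cluster is described by two numbers that depend only on its point set. This removes the distinction between good and bad clusters, the kernels and the anchor sets.
\item The extremal problem on sequences disappears. Both constants come from the inequality
\begin{equation}\label{eq:square}
(a+b)(a+\Delta b)=(1+\sqrt\Delta)^2ab+(a-\sqrt\Delta\, b)^2\ \ge\ (1+\sqrt\Delta)^2ab,
\end{equation}
where $(1+\sqrt\Delta)^2$ is $4$ for $\Delta=1$ and $3+2\sqrt2$ for $\Delta=2$.
\end{enumerate}
Several ideas are taken from~\cite{AR}: the point set and its cheap clusterings (up to the choice of parameters), the count of discarded points, and the idea of finding two separated subclusters in a cluster. Following a ratio that has to drift is familiar from online bidding, see Chrobak et al.~\cite{CKNY}. Our upper bound is a compact version of the algorithms in~\cite{AR,B,LNRW}.

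The matching upper bound of $4$ for the discrete radius is not proved in~\cite{AR} but quoted from~\cite{G}, and we do not use it. We do prove that the price is exactly $4$ if every input point may serve as the center of a cluster. If the center has to lie in its own cluster, as in~\cite{AR}, we prove only the lower bound. Appendix~\ref{ap:drad} shows that the difference matters for the quoted argument.

\section{Preliminaries}

An instance $(\X,\PP,d)$ is a metric space $(\X,d)$ together with a set $\PP\subset\X$ of $n$ points. For a non-empty set $C\subset\PP$ and $c\in\X$ we write $\rad(C,c)=\max_{x\in C}d(c,x)$. The \emph{diameter} of $C$ is $\diam(C)=\max_{x,y\in C}d(x,y)$. Its \emph{radius}, \emph{$\PP$-radius} and \emph{discrete radius} are
\[
\rad(C)=\min_{c\in\X}\rad(C,c),\quad
\prad(C)=\min_{c\in\PP}\rad(C,c),\quad
\drad(C)=\min_{c\in C}\rad(C,c).
\]
We have $\prad(C)\le\drad(C)\le\diam(C)$, and neither $\prad$ nor $\diam$ increases when we pass to a subset.

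An \emph{$m$-clustering} partitions $\PP$ into at most $m$ clusters. For each of the four objectives, its cost is the largest cost of one of its clusters. We write $\OPT_m$ for an $m$-clustering of minimum cost.

\begin{definition}
A \emph{hierarchical clustering} is a sequence $(\Ht_n,\ldots,\Ht_1)$ in which $\Ht_m$ is an $m$-clustering and, for $m>1$, refines $\Ht_{m-1}$. It is an \emph{$\alpha$-approximation} if $\cost(\Ht_m)\le\alpha\cdot\cost(\OPT_m)$ for all $m$. The \emph{price of hierarchy} $\rho_\cost$ is the least $\alpha$ for which all instances admit an $\alpha$-approximation.
\end{definition}

The classical Fr\'echet embedding saves us one objective in each of the two bounds.

\begin{lemma}\label{lem:frechet}
We have $\rho_\diam\le\rho_\rad$.
\end{lemma}
\begin{proof}
The map $x\mapsto(d(x,p))_{p\in\PP}$ embeds $\PP$ isometrically into $\mathbb R^\PP$ with the maximum norm. If we take this space as $\X$, then every cluster has $\rad(C)=\diam(C)/2$, attained at the midpoint of its bounding box. So an $\alpha$-approximation for the radius in the new instance is an $\alpha$-approximation for the diameter in the old one.
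\end{proof}

\section{The Upper Bound on the Price of Hierarchy}

We merge along optimal clusterings of geometrically growing cost. Each cluster carries a representative, which decides where it goes next.

\begin{theorem}\label{thm:upper}
We have $\rho_\diam\le\rho_\rad\le3+2\sqrt2$ and $\rho_\prad\le4$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frechet} it suffices to treat $\cost=\rad$, where we set $\Delta=2$, and $\cost=\prad$, where we set $\Delta=1$. Let $q=1+\sqrt\Delta$. We scale the metric so that $\cost(\OPT_m)>1$ for all $m<n$. For $i\ge0$ let $n_i$ be the least $m$ with $\cost(\OPT_m)\le q^i$. Then $n_0=n$, and $n_i=1$ for large $i$.

We construct successively coarser clusterings $\CC_0,\CC_1,\ldots$ and a representative $p_C\in\PP$ for each $C\in\CC_i$ such that
\[
|\CC_i|\le n_i,\qquad \cost(\CC_i)\le q^{i+1},\qquad \rad(C,p_C)\le\sqrt\Delta\,q^{i+1}.
\]
In $\CC_0$ every point is a cluster and represents itself. Let $i\ge1$. For each $O\in\OPT_{n_i}$ we merge the clusters of $\CC_{i-1}$ whose representative lies in $O$, if there are any, into one cluster $C$. Every point of $C$ is within distance $\sqrt\Delta\,q^i$ of a point of $O$. Hence an optimal center $c$ of $O$ satisfies $\rad(C,c)\le q^i+\sqrt\Delta\,q^i=q^{i+1}$. As $p_C$ we choose $c$ if $\cost=\prad$, and any point of $O$ if $\cost=\rad$. In both cases $\rad(O,p_C)\le\Delta q^i$, so $\rad(C,p_C)\le\Delta q^i+\sqrt\Delta\,q^i=\sqrt\Delta\,q^{i+1}$.

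Now let $\Ht_m=\CC_i$ for the least $i$ with $n_i\le m$. This is a hierarchical clustering with $\cost(\Ht_n)=0$. For $m<n$ we have $i\ge1$ and $m<n_{i-1}$. Therefore $\cost(\OPT_m)>q^{i-1}$ and $\cost(\Ht_m)\le q^2\cost(\OPT_m)$, where $q^2=(1+\sqrt\Delta)^2$ is the claimed factor.
\end{proof}

\section{The Lower Bound on the Price of Hierarchy}

\begin{restatable}{theorem}{ThmLower}\label{thm:lower}
We have $\rho_\rad\ge\rho_\diam\ge3+2\sqrt2$, as well as $\rho_\drad\ge4$ and $\rho_\prad\ge4$.
\end{restatable}

We proceed in three steps. We begin with an instance that has a cheap clustering at each of the scales $\lambda,\lambda^2,\ldots,\lambda^k$, where $\lambda>1$ should be thought of as close to $1$. Next we show that the clusters of any hierarchy have to span larger and larger scales, and that they pay for every new scale on top of their previous radius. Finally we compare these costs with the cheap clusterings.

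\subsection{Construction of the Instance}

We call two sets $B,B'\subset\PP$ \emph{$w$-separated} if there are points $p,p'\in\PP$ with
\[
d(x,y)\ge d(x,p)+w+d(p',y)\qquad\text{for all }x\in B,\ y\in B'.
\]
One may picture a bridge of length $w$ from $p$ to $p'$ that has to be crossed on the way from $B$ to $B'$. If $D\subset B$ and $E\subset B'$ are non-empty, we can choose $x\in D$ farthest from $p$ and $y\in E$ farthest from $p'$. This shows
\begin{equation}\label{eq:bridge}
\max_{x\in D,\,y\in E}d(x,y)\ \ge\ \prad(D)+w+\prad(E).
\end{equation}

\begin{lemma}\label{lem:instance}
For every $\lambda>1$ and every integer $k\ge0$ there is a finite metric space $(\PP,d)$ with partitions $\B_0,\ldots,\B_k$ and $\A_1,\ldots,\A_k$ such that $\B_0$ consists of the singletons, $\B_k=\{\PP\}$, and the following holds for $1\le\ell\le k$.
\begin{enumerate}
\item The partition $\B_{\ell-1}$ refines $\B_\ell$, and all sets in $\B_{\ell-1}$ have the same size.
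\item We have $|\A_\ell|=2^{-\ell}|\B_{\ell-1}|$ and $\diam(\A_\ell)\le\lambda^\ell$.
\item Any two distinct sets in $\B_{\ell-1}$ are $\lambda^\ell$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=0$ we take a single point. Let $k\ge1$, let $(\PP,d)$ be the space for $k-1$, and let $F$ be the set of all maps $\PP\to\{1,\ldots,2^k|\PP|\}$. The new space is $\PP\times F$ with
\[
d'\big((x,f),(y,g)\big)=
\begin{cases}
d(x,y)&\text{if }f=g,\\[2pt]
\max\limits_{p\colon f(p)\ne g(p)}\big(d(x,p)+\lambda^k+d(p,y)\big)&\text{if }f\ne g.
\end{cases}
\]
This is a variant of a lamplighter metric: to change $f(p)$ one has to visit $p$ and pay $\lambda^k$.

The function $d'$ is symmetric, vanishes exactly on pairs of equal points, and is never smaller than the distance of the first coordinates. Consider $X=(x,f)$, $Y=(y,g)$ and $Z=(z,e)$. If $f=e$, then $d'(X,Z)\le d(x,y)+d(y,z)\le d'(X,Y)+d'(Y,Z)$. Otherwise let $p$ attain the maximum in $d'(X,Z)$. Then $g(p)$ differs from $f(p)$ or from $e(p)$, by symmetry say from $f(p)$, and
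\[
d'(X,Y)+d'(Y,Z)\ge d(x,p)+\lambda^k+d(p,y)+d(y,z)\ge d'(X,Z).
\]
So $d'$ is a metric, and every set $\PP\times\{f\}$ is an isometric copy of $\PP$.

For $\ell<k$ we obtain the new $\A_\ell$ and $\B_\ell$ by using the old partition in every copy. In particular $\B_{k-1}$ consists of the $|F|$ copies. With $\B_k=\{\PP\times F\}$ this gives Property~1, and Property~2 for $\ell<k$. Two points $(x,f)$ and $(y,g)$ share a cluster of $\A_k$ if and only if $x=y$ and the maps $f,g$ agree outside of $x$. These clusters have diameter $\lambda^k$ and size $2^k|\PP|$, so there are $2^{-k}|F|$ of them, as required.

Property~3 is inherited for two sets in the same copy. For sets in different copies $\PP\times\{f\}$ and $\PP\times\{g\}$ we choose $p$ with $f(p)\ne g(p)$. By the definition of $d'$, the points $(p,f)$ and $(p,g)$ show that the sets are $\lambda^k$-separated, and hence $\lambda^\ell$-separated.
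\end{proof}

From now on $(\PP,d)$ is the space from Lemma~\ref{lem:instance} and $\X=\PP$. We call the sets in $\B_\ell$ \emph{$\ell$-blocks}. The \emph{height} of a non-empty set $C\subset\PP$ is the least $h$ such that $C$ lies in one $h$-block.

\subsection{Structure of Hierarchical Clusterings}

Fix a hierarchical clustering $(\Ht_n,\ldots,\Ht_1)$ of $\PP$. Let $\CC_0$ consist of the singletons and let $\CC_\ell=\Ht_{|\A_\ell|}$ for $1\le\ell\le k$. Since $|\A_\ell|$ decreases with $\ell$, each $\CC_{\ell-1}$ refines $\CC_\ell$. The clustering $\CC_\ell$ has far fewer clusters than there are $(\ell-1)$-blocks. So clusters of height less than $\ell$ cover only few points, and we can afford to discard them.

\begin{lemma}\label{lem:prune}
There is a non-empty set $S\subset\PP$ such that, for all $0\le\ell\le k$ and $C\in\CC_\ell$, the set $C\cap S$ is empty or has height at least $\ell$.
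\end{lemma}
\begin{proof}
Start with $S=\PP$. As long as some pair $(\ell,C)$ violates the condition, remove the points of $C$ from $S$. In such a step $\ell\ge1$ and $C\cap S$ lies in an $(\ell-1)$-block, so at most $n/|\B_{\ell-1}|$ points are removed. No pair is used twice. Hence the total number of removed points is at most
\[
\sum_{\ell=1}^k|\A_\ell|\cdot\frac{n}{|\B_{\ell-1}|}=n\sum_{\ell=1}^k2^{-\ell}<n.\qedhere
\]
\end{proof}

We fix such a set $S$ and call the non-empty sets $C\cap S$ with $C\in\CC_\ell$ the \emph{pieces of level $\ell$}. The next lemma looks at the merge in which a piece acquires its height.

\begin{lemma}\label{lem:split}
Every piece $C$ of height $h\ge1$ contains a piece $C'$ of some level $\ell\ge1$ and a piece $D$ of height at least $\ell-1$ such that
\[
\diam(C')\ge\lambda^h+2\,\prad(D)\qquad\text{and}\qquad\prad(C')\ge\lambda^h+\prad(D).
\]
\end{lemma}
\begin{proof}
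Let $\ell$ be the least level that has a piece $C'\subset C$ of height $h$. Singletons have height $0$, so $\ell\ge1$ and $C'$ is a union of pieces of level $\ell-1$. By the choice of $\ell$, each of them lies in an $(h-1)$-block. Since $C'$ does not, two of them, $D$ and $E$, lie in different $(h-1)$-blocks. We name them so that $\prad(D)\le\prad(E)$. By Lemma~\ref{lem:prune}, the height of $D$ is at least $\ell-1$.

Different $(h-1)$-blocks are $\lambda^h$-separated, so \eqref{eq:bridge} gives the bound on the diameter. Now let $z\in\PP$ be any center. The $(h-1)$-block of $z$ differs from that of $D$ or from that of $E$. Applying \eqref{eq:bridge} to this piece and $\{z\}$ yields $\rad(C',z)\ge\lambda^h+\prad(D)$.
\end{proof}

\subsection{Comparison with the Optimum}

We now show that, in a hierarchy that is too good, the ratio $\prad(C)/\lambda^h$ in Lemma~\ref{lem:split} is at least $\lambda$ times the corresponding ratio of $D$.

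\ThmLower*
\begin{proof}
By Lemma~\ref{lem:frechet} it suffices to treat $\cost=\diam$, where we set $\Delta=2$, and $\cost\in\{\drad,\prad\}$, where we set $\Delta=1$. Let $1\le\alpha<(1+\sqrt\Delta)^2$. We choose $\lambda>1$ and positive integers $t,k$ with
\[
\alpha\lambda^2=(1+\sqrt\Delta)^2,\qquad\lambda^t>\alpha,\qquad k=t^2+1.
\]
Suppose that the instance for $\lambda$ and $k$ has an $\alpha$-approximation, and consider its pieces. For $1\le\ell\le k$ we have $\cost(\CC_\ell)\le\alpha\cdot\cost(\A_\ell)\le\alpha\lambda^\ell$. So every piece of level $\ell$ has $\PP$-radius at most $\alpha\lambda^\ell$. If $\Delta=2$, the same bound holds for its diameter.

Let $C$ be a piece of height $h\ge1$. Take $C'$, $\ell$ and $D$ from Lemma~\ref{lem:split}, and let $g$ be the height of $D$. Since $C'\subset C$ and $\ell\le g+1$, we obtain
\begin{align}
\prad(C)&\ge\lambda^h+\prad(D),\label{eq:grow}\\
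\alpha\lambda^{g+1}&\ge\lambda^h+\Delta\,\prad(D).\label{eq:pay}
\end{align}
We multiply the two inequalities. By \eqref{eq:square}, the product of the right-hand sides is at least $\alpha\lambda^2\cdot\lambda^h\,\prad(D)$, and therefore
\begin{equation}\label{eq:ratio}
\frac{\prad(C)}{\lambda^h}\ \ge\ \lambda\cdot\frac{\prad(D)}{\lambda^g}.
\end{equation}
Moreover, \eqref{eq:pay} implies $\lambda^h\le\alpha\lambda^{g+1}<\lambda^{t+g+1}$, so $g\ge h-t$.

It follows by induction on $j\ge0$ that every piece $C$ of height $h>jt$ satisfies $\prad(C)/\lambda^h\ge\lambda^j$. For $j=0$ this holds by \eqref{eq:grow}. For $j\ge1$ the piece $D$ has height $g>(j-1)t$, so it holds by \eqref{eq:ratio} and the induction hypothesis.

Since $S$ is not empty, there is a piece $C$ of level $k$. By Lemma~\ref{lem:prune} its height is $k>t^2$. Hence $\prad(C)\ge\lambda^{t+k}>\alpha\lambda^k$, which is impossible for a piece of level $k$.
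\end{proof}

\section{Conclusions and Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\rho_\diam=\rho_\rad=3+2\sqrt2$, $\rho_\prad=4$ and $\rho_\drad\ge4$. In the upper and in the lower bound the constant arises as $(1+\sqrt\Delta)^2$, where $\Delta$ counts how often a merge pays for the smaller scales.

As in~\cite{AR}, the number of points grows like a tower in $k$. The analysis uses only the three properties in Lemma~\ref{lem:instance}, and it is natural to ask how small an instance with a price close to $3+2\sqrt2$ can be. A second question is whether the proof of Theorem~\ref{thm:upper} can be adapted, without losing the factor $4$, so that every center lies in its own cluster.

\appendix

\section{On the Upper Bound for the Discrete Radius}
\label{ap:drad}

None of the proofs above depends on this appendix. In~\cite{AR}, the bound $\rho_\drad\le4$ is derived from the following nesting property, quoted from~\cite{G}: for clusterings $\CC$ and $\D$ with $|\CC|>|\D|$, the clusters of $\CC$ can be merged into at most $|\D|$ clusters of cost at most $\cost(\CC)+\cost(\D)$. For $\prad$ this is the merging step in the proof of Theorem~\ref{thm:upper}. It can fail if centers have to lie in their own clusters.

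Take four points $a,a',b,b'$ and edges $aa'$ and $bb'$ of length $1$. For every pair $(u,v)\in\{a,a'\}\times\{b,b'\}$ add five paths $u,x,y,v$, each with two new inner points and with edge lengths $2,1,2$. We use the shortest path metric. The edges of length $1$ form a clustering $\CC$ with $\drad(\CC)=1$. The edges of length $2$ form four stars, and thus a $4$-clustering $\D$ with $\drad(\D)=2$.

Now merge $\CC$ into at most four clusters and choose a center inside each. Some $u\in\{a,a'\}$ and some $v\in\{b,b'\}$ are not centers, so one of the five paths $u,x,y,v$ contains no center at all. Let $c$ be the center of the cluster that contains $x$ and $y$. Then $d(c,x)\le3$ forces $c\in\{a,a'\}$, while $d(c,y)\le3$ forces $c\in\{b,b'\}$. So the cost exceeds $3=\drad(\CC)+\drad(\D)$.

The example concerns only the nesting property as it is stated in~\cite{AR}. It does not refute the inequality $\rho_\drad\le4$.

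\end{document}
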